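\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\ff}{\mathsf{f}}

\begin{document}

\title{On the Orbital Diameter of Affine Groups in Defining Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rekv\'enyi bounded the orbital diameter of a primitive affine group from below in terms of the Lie rank, when the point stabilizer is of Lie type in defining characteristic. We give a short proof of her theorem, based on one inequality for Poincar\'e polynomials of Weyl groups. It needs no classification of small modules or of orbits, and no computer calculation. The method also settles two cases left open in her work on orbital diameter $2$.
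\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a primitive permutation group on a finite set $\Omega$. Each orbit of $G$ on the pairs of distinct points is the edge set of a connected undirected graph on $\Omega$. The largest diameter of these \emph{orbital graphs} is the \emph{orbital diameter} $orbdiam(G,\Omega)$. We consider affine groups $G=VG_0$, in which $V=V_n(q_0)$ is the translation group and $G_0\leq \Gamma L(V)$ is the stabilizer of $0$.

Liebeck, Macpherson and Tent \cite{LMT} described the families of primitive groups with bounded orbital diameter. For affine groups, explicit upper bounds were found by Mar\'oti and Skresanov \cite{MS} and by Skresanov \cite{Sk}, and explicit lower bounds by Rekv\'enyi \cite{Rek}. Her main theorem concerns the following situation, where $G_0^\infty$ is the perfect residual of $G_0$.

\begin{hypothesis}\label{hyp}
The group $G=VG_0$ is primitive, and $G_0^\infty=X_l(q)$ is quasisimple of Lie type in characteristic $p$, with ambient algebraic group of rank $l$. The $G_0^\infty$-module $V=V_n(q_0)$ has characteristic $p$, is absolutely irreducible, and is defined over no proper subfield of $\F_{q_0}$. We write $d=orbdiam(G,V)$.
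\end{hypothesis}

\subsection{Lie type Stabilizer in Defining Characteristic}
As usual, natural modules of classical groups are taken up to automorphisms of the group.

\begin{theorem}[{\cite[Thm 1.4]{Rek}}]\label{main}
Assume Hypothesis \ref{hyp}, and that $V$ is not a natural module of a classical group $G_0^\infty$. Then $d\geq\lfloor l/2\rfloor$. If $n>(2l+1)^2$, then also $d\geq l^2/18$.
\end{theorem}

The proof in \cite{Rek} treats each family of groups in turn, together with its twisted forms and fields of definition. It uses the classifications of small modules by L\"ubeck \cite{Lu} and Mart\'inez \cite{Ma}. For some modules it also uses known orbit structures, results on distance-transitive graphs and machine calculations in Weyl groups. It yields finer bounds for individual modules as well, which we do not reprove.

We replace that analysis by Proposition \ref{key}, which bounds $d$ using any chosen part of the support of the highest weight. The proposition applies to twisted groups, subfields and non-restricted weights alike. For $l\geq6$ a single Dynkin node is usually enough, and the remaining weights are easily dealt with by hand.

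Several ingredients are borrowed. Counting sums of vectors from an orbit comes from \cite[Lemma 2.1]{LMT}. The orbit of a highest weight vector is used in \cite{Li} and \cite{Rek}, and the rank argument for alternating matrices is in \cite{Rek}. Bounding dimensions by Weyl group orbits is a standard method, used in \cite{Lu,Ma}. The group $H$ below is the usual restriction of scalars. Sums of highest weight vectors in characteristic $0$, including the $27$-dimensional module for $E_6$, are studied in \cite{PT}.

The same tools prove the conjecture in \cite[Remark 1.6]{Rek}. This is not needed for Theorem \ref{main}.

\begin{prop}\label{open}
Assume Hypothesis \ref{hyp}. If $G_0^\infty={}^2\!D_5(q)$ and $V=V_{16}(q^2)$ is a spin module, or $G_0^\infty={}^3\!D_4(q)$ and $V=V_8(q^3)$, then $d\geq3$.
\end{prop}

\section{Preliminary Results}

Theorem \ref{main} only asserts $d\geq1$ when $l\leq3$, so we assume Hypothesis \ref{hyp} with $l\geq4$. In this section $G_0^\infty$ is not the Tits group ${}^2\!F_4(2)'$, which is covered in Lemma \ref{four}.

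\subsection{Representations in defining characteristic}
Write $q=p^e$, $q_0=p^f$ and $k=\overline{\F}_p$. Let $\overline L$ be the simply connected ambient algebraic group over $k$, and $\varphi$ its standard Frobenius map over $\F_p$. Let $L\leq\overline L$ be the simply connected form of $X_l(q)$. Then $L$ is the group of fixed points of $\tau\varphi^e$, for a possibly trivial graph automorphism $\tau$ commuting with $\varphi$. The exception is ${}^2\!F_4(q)$, where we take $\tau=1$ and $L$ is a subgroup of the fixed points. The exceptional Schur multipliers in these ranks are $p$-groups \cite[Thm 5.1.4]{KL}, and $O_p(G_0^\infty)=1$ by irreducibility. Hence $G_0^\infty$ is a quotient of $L$.

Let $H$ be the direct product of $e$ copies of $\overline L$, and embed $L$ in $H$ by
\[ g\mapsto(g,\varphi(g),\dots,\varphi^{e-1}(g)). \]
A \emph{node} is a node of the Dynkin diagram of $H$, numbered within its own component as in Bourbaki. Node $i$ has simple root $\alpha_i$, fundamental weight $\omega_i$ and Chevalley generators $\ee_i,\ff_i$. A dominant weight $\Lambda=\sum a_i\omega_i$ of $H$ has \emph{support} $\{i:a_i\neq0\}$, and is \emph{restricted} if every $a_i<p$. We also write $\Lambda=(\lambda_0,\dots,\lambda_{e-1})$, so that the irreducible $H$-module $V(\Lambda)$ is the tensor product of the $V(\lambda_j)$.

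\begin{theorem}[Steinberg \cite{St}; Curtis \cite{Cu}, Richen \cite{Ri}]\label{steinberg}
Let $\Lambda$ run over the restricted weights, with support in the short nodes if $L={}^2\!F_4(q)$. The restrictions of the $V(\Lambda)$ to $L$ are irreducible and pairwise non-isomorphic, and every irreducible $kL$-module is among them. In each, the fixed space of the standard Sylow $p$-subgroup $U$ of $L$ is the highest weight line.
\end{theorem}

From now on $\overline V=V\otimes k=V(\Lambda)$, and $S\neq\emptyset$ is the support of $\Lambda$. Taking fixed spaces commutes with field extension, so $V$ contains a highest weight vector $v$.

If $i\in S$ then $\ee_i\ff_iv=a_iv\neq0$, so $\Lambda-\alpha_i$ is a weight of $\overline V$. In particular:
\begin{equation}\label{lower}
\text{if $a_i\geq2$, then $\overline V$ has the dominant weight $\Lambda-\alpha_i$, whose support contains the neighbours of $i$.}
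\end{equation}

\subsection{Poincar\'e polynomials}
The facts about Weyl groups used here are in \cite[\S\S1.10, 1.11, 3.15]{Hu}. Let $W$ be the Weyl group of $H$. For a set $J$ of nodes, let $P_J\leq H$ and $W_J\leq W$ be the parabolic subgroups obtained by \emph{deleting} $J$. Put $\pi_J(x)=\sum x^{\ell(z)}$, where $z$ runs over the minimal length coset representatives for $W/W_J$, and define
\[ w(J)=\pi_J(1)=|W:W_J|,\qquad c(J)=\log_{q_0}\bigl(1+(q_0-1)\pi_J(q_0)\bigr). \]
A dominant weight with support $J$ has $w(J)$ conjugates under $W$, so $n\geq w(S)$.

For a single node $i$ we write $\pi_i$, $w_i$ and $c_i$. Let $M_i=\deg\pi_i$, the number of positive roots involving $\alpha_i$. Table \ref{tab} lists the values we need.

\begin{table}[ht]
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
\text{type}&i&w_i&M_i\\\hline
A_l&\text{any}&\binom{l+1}{i}&i(l+1-i)\\
B_l,\ C_l&\text{any}&2^i\binom li&2i(l-i)+\binom{i+1}2\\
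D_l&i\leq l-2&2^i\binom li&2i(l-i)+\binom i2\\
D_l&l-1,\ l&2^{l-1}&\binom l2\\
F_4&1,\ 4&24&15\\
E_6&1\text{ or }6;\ \ 2;\ \ \text{others}&27;\ \ 72;\ \ \geq216&16;\ \ 21;\ \ \leq36\\
E_7&7;\ \ 1;\ \ \text{others}&56;\ \ 126;\ \ \geq576&27;\ \ 33;\ \ \leq63\\
E_8&8;\ \ \text{others}&240;\ \ \geq2160&57;\ \ \leq120
\end{array}\]
\caption{Maximal parabolic subgroups}\label{tab}
\end{table}

\begin{lemma}\label{poincare}
Let $I\subseteq J$ be sets of nodes.
\begin{enumerate}[\rm(i)]
\item $c(J)\leq w(J)$, with equality only if $\pi_J=1+x+\dots+x^{w(J)-1}$.
\item $c(J)\leq c(I)+w(J)/w(I)$.
\item If node $i$ has $b$ neighbours, then $c_i\leq M_i+1+b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u=w(J)/w(I)$. The polynomial $\rho=\pi_J/\pi_I$ counts the $u$ minimal representatives for $W_I/W_J$ by length. Removing the first letter from a reduced word for one of them gives another, so their lengths form an interval starting at $0$. Hence
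\[ \rho(q_0)\leq1+q_0+\dots+q_0^{u-1}<q_0^u, \]
and the first inequality is strict unless the lengths are distinct. Taking $I=\emptyset$ gives (i). Since $q_0^{c(J)}\leq q_0^{c(I)}\rho(q_0)$, we also get (ii).

For (iii), let $d_j$ be the degrees of the Weyl group of $\overline L$, and $d'_j$ those of the diagram with $i$ deleted. Then
\[ (q_0-1)\pi_i(q_0)=\frac{\prod(q_0^{d_j}-1)}{\prod(q_0^{d'_j}-1)}<q_0^{M_i+1}\prod\bigl(1-2^{-d'_j}\bigr)^{-1}. \]
The smaller diagram has $b$ components. The degrees of each satisfy $\sum2^{-d'_j}<\frac12$: they are distinct and at least $2$, except in type $D_{2r}$ with $r\geq2$, where the sum is below $\frac13+\frac1{16}$. So the last product is at most $2^b\leq q_0^b$, and (iii) follows because $(q_0-1)\pi_i(q_0)$ is an integer.
\end{proof}

\subsection{Primitive Affine Groups}
Let $X$ be the set of vectors of $V$ fixed by some Sylow $p$-subgroup of $G_0^\infty$. This set is $G_0$-invariant, and by Theorem \ref{steinberg} it is the union of the lines $\F_{q_0}gv$ with $g\in L$. In the orbital graph containing $\{0,v\}$, adjacent vectors differ by an element of $X$. As $0\in X$, it follows that
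\begin{equation}\label{sums}
\text{every vector of $V$ is a sum of $d$ elements of $X$.}
\end{equation}

\begin{lemma}\label{size}
We have $|X|\leq q_0^{c(S)}$.
\end{lemma}

\begin{proof}
Define an automorphism of $H$ by $\gamma(g_0,\dots,g_{e-1})=(\tau(g_{e-1}),g_0,\dots,g_{e-2})$, and let $\varphi$ act on $H$ componentwise. Then $\gamma$ has finite order and commutes with $\varphi$, and $\gamma\varphi$ fixes $L$ pointwise. So $\sigma=\gamma^f\varphi^f$ is the Frobenius map of an $\F_{q_0}$-structure on $H$, and $L\leq H^\sigma$.

The $L$-module $\overline V$ is defined over $\F_{q_0}$, so it is isomorphic to its twist by $\varphi^f$. On $L$ this is the twist by $\gamma^{-f}$. By Theorem \ref{steinberg}, $\gamma^f$ fixes $\Lambda$, and therefore $P_S$ is $\sigma$-stable.

By the Bruhat decomposition \cite[Ch.~2]{Ca}, $|H^\sigma:P_S^\sigma|$ is the sum of $q_0^{\ell(z)}$ over the $\sigma$-fixed minimal representatives $z$ for $W/W_S$. Hence
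\[ |L:L\cap P_S|\leq|H^\sigma:P_S^\sigma|\leq\pi_S(q_0). \]
As $P_S$ stabilizes $kv$, the set $X$ is a union of at most $\pi_S(q_0)$ lines.
\end{proof}

\begin{prop}\label{key}
We have $d\geq n/c(S)$. For every non-empty $J\subseteq S$,
\[ \frac1d\leq\frac{c(J)}n+\frac1{w(J)}\qquad\text{and}\qquad d\geq\frac{w(J)}{c(J)}. \]
\end{prop}

\begin{proof}
By \eqref{sums} and Lemma \ref{size}, $q_0^n\leq|X|^d\leq q_0^{dc(S)}$. This is the first claim. The second follows from $c(S)\leq c(J)+n/w(J)$, which holds by Lemma \ref{poincare}(ii) and $w(S)\leq n$.

If $J=S$, the third claim follows from the first. Otherwise $n\geq w(S)\geq2w(J)$. Also $c(J)\geq2$, because $\pi_J(q_0)\geq1+q_0$. So $1/d\leq(c(J)/2+1)/w(J)\leq c(J)/w(J)$.
\end{proof}

For two modules we use an equation instead of a count.

\begin{lemma}\label{form}
Let $Y$ be a $k$-space spanned by an additive subgroup identified with $V$, for example $Y=\overline V$. Let $Q$ be a form of degree $r$ on $Y$ which, in some coordinates, involves a square-free monomial. If $Q$ vanishes on all sums of $r-1$ elements of $X$, then $d\geq r$.
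\end{lemma}

\begin{proof}
The coefficient of $t_1\cdots t_r$ in $Q(t_1y_1+\dots+t_ry_r)$ is a multilinear function of $y_1,\dots,y_r\in Y$. It is non-zero by assumption, so it is non-zero on $V^r$. It equals
\[ \sum_{A\subseteq\{1,\dots,r\}}(-1)^{r-|A|}\,Q\Bigl(\sum_{a\in A}y_a\Bigr). \]
Hence $Q$ does not vanish on $V$, and \eqref{sums} gives $d\geq r$.
\end{proof}

\section{Lie Type Stabilizer in Defining Characteristic}

\subsection{Small Ranks}

\begin{lemma}\label{four}
If $l=4$ or $5$ and $d=1$, then $G_0^\infty$ is classical and $V$ is natural.
\end{lemma}

\begin{proof}
Suppose first that $G_0^\infty$ is the Tits group. Then $n\geq26$ by \cite{JLPW}, and $G_0$ is transitive on $V\setminus\{0\}$ since $p=2$. Schur's lemma gives
\[ |G_0|\leq f(q_0-1)\,|{}^2\!F_4(2)|=35942400\,f(q_0-1)<q_0^{26}-1, \]
a contradiction.

In all other cases $n\leq c(S)\leq w(S)\leq n$, so $\pi_S=1+x+\dots+x^{n-1}$ by Lemma \ref{poincare}(i). The coefficient of $x$ in $\pi_S$ is $|S|$, so $S=\{i\}$. The coefficient of $x^2$ is then the number of neighbours of $i$. So $i$ is an end node with $w_i=M_i+1$. By Table \ref{tab}, it is an end node of $A_l$, or node $1$ of $B_l$ or $C_l$. Since $n=w_i$, the weights of $\overline V$ form a single $W$-orbit, and \eqref{lower} forces $\Lambda=\omega_i$.
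\end{proof}

\begin{lemma}\label{minuscule}
Suppose $S$ contains a node $i$ which is node $5$ or $6$ of $D_6$, node $1$ or $6$ of $E_6$, or node $7$ of $E_7$. Then $d\geq3$.
\end{lemma}

\begin{proof}
In the three types, $w_i=32,27,56$ and $c_i\leq17,18,29$ respectively.

Suppose $\Lambda\neq\omega_i$. If $S\neq\{i\}$ then $n\geq w(S)\geq2w_i$. If $S=\{i\}$ then \eqref{lower} gives $n\geq w_j\geq216>2w_i$, where $j$ is the neighbour of $i$. In both cases Proposition \ref{key} gives $1/d\leq(c_i+2)/(2w_i)<1/2$. So we may assume $\Lambda=\omega_i$, and then $n=w_i$ because $\omega_i$ is minuscule.

In types $D_6$ and $E_7$, put $(a,b)=(3,5)$ and $(5,9)$ respectively. Then $n=4(a+b)$, and the degree formula gives $(x-1)\pi_i(x)=(x^{a+b}-1)(x^a+1)(x^b+1)$. Hence
\begin{equation}\label{pairs}
|X|+1\leq\tfrac98\cdot\tfrac{33}{32}\,|V|^{1/2}<(2|V|)^{1/2}.
\end{equation}
There are at most $\binom{|X|+1}2<|V|$ sums of two elements of $X$, so $d\geq3$.

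In type $E_6$, the group $H$ preserves a non-zero cubic form $Q$ on $\overline V$ \cite{As}. Take coordinates dual to a basis of weight vectors. Each monomial of $Q$ corresponds to three weights with sum $0$. All the weights have the same non-zero length, so each monomial is square-free. Thus $Q(y+tv)$ has degree at most $1$ in $t$, for every $y\in\overline V$. By invariance the same holds with any element of $X$ in place of $v$. For $y,y'\in X$, the homogeneous cubic $Q(sy+ty')$ therefore has degree at most $1$ in each of $s$ and $t$, so it is zero. Now apply Lemma \ref{form}.
\end{proof}

\subsection{Classical Stabilizers}

\begin{theorem}\label{classical}
Suppose $G_0^\infty$ is classical, $l\geq6$ and $V$ is not natural. Then either $d>l^2/18$, or $n\leq(2l+1)^2$ and $d\geq\lfloor l/2\rfloor$.
\end{theorem}

\begin{proof}
Put $m=w_1$, which is $l+1$ in type $A$ and $2l$ otherwise. Call the nodes numbered $1$ or $2$ \emph{outer}, together with those numbered $l-1$ or $l$ in type $A$. In this proof, \emph{end node} means an outer node with one neighbour.

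\medskip\noindent\textbf{Case 1: $S$ contains a node $i$ which is not outer.}
For the spin nodes of $D_6$, Lemma \ref{minuscule} gives $d\geq3>l^2/18$. For all other nodes we check that $w_i/c_i>l^2/18$, using Table \ref{tab} and Lemma \ref{poincare}(iii). Proposition \ref{key} then gives $d>l^2/18$.

In type $A$ we may assume $3\leq i\leq m/2$. The quantity $\binom mi/(i(m-i))$ increases with $i$ in this range, as consecutive terms have ratio $g(m-i)/g(i+1)$, where $g(x)=x^2/(x-1)$. The quantity $1+3/(i(m-i))$ decreases. Hence
\[ \frac{w_i}{c_i}\geq\frac{\binom mi}{i(m-i)+3}\geq\frac{\binom m3}{3(m-2)}=\frac{l(l+1)}{18}. \]

In the other types $c_i\leq M_i+4\leq2il$. So for $3\leq i\leq l-2$,
\[ \frac{w_i}{c_i}\geq\frac{2^{i-1}}{i^2}\binom{l-1}{i-1}\geq\frac49\binom{l-1}2>\frac{l^2}{18}. \]
For $i\geq l-1$, put $s(r)=2^r/\bigl(\binom{r+1}2+2\bigr)$. Then $s(r)>(r+1)^2/18$ for all $r\geq6$, since $64/23>49/18$ and $s(r+1)/s(r)\geq3/2>(8/7)^2$. In type $D_l$ with $l\geq7$ we have $w_i/c_i\geq s(l-1)$. In types $B_l$ and $C_l$ we have $w_l/c_l\geq s(l)$ and $w_{l-1}/c_{l-1}\geq2^l/(4l-4)\geq s(l)$.

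\medskip\noindent\textbf{Case 2: all nodes of $S$ are outer.}
If $S$ is a single end node, then $d\geq n/m$ by Proposition \ref{key} and Lemma \ref{poincare}(i). Otherwise we can choose $J\subseteq S$ of one of two kinds.
\begin{enumerate}[(a)]
\item $J$ is one outer node with two neighbours. Then $w(J)$ is $ml/2$ in type $A$ and $m(l-1)$ otherwise. Also $c(J)\leq M_2+3\leq2m$.
\item $J$ is a pair of end nodes. Then $w(J)$ is $m^2$ or $ml$, and $c(J)\leq2m$ by Lemma \ref{poincare}(i) and (ii).
\end{enumerate}
In all cases Proposition \ref{key} gives
\begin{equation}\label{outer}
\frac1d\leq\frac{2m}n+\frac2{ml}.
\end{equation}

Write each $\lambda_j$ in the standard coordinates, as $(x,y,0,\dots,0)$ with $x\geq y\geq0$, or in type $A$ as $(x,y,0,\dots,0,-y',-x')$ with also $x'\geq y'\geq0$. Let $\delta$ be the sum of the absolute values of the coordinates of all the $\lambda_j$. Since $V$ is not natural, $\delta\geq2$.

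\medskip\noindent\textit{Case 2.a: $\delta\geq3$.}
We claim that $\overline V$ has a weight with at least three non-zero coordinates in all, and at most four in each component.

If $\Lambda$ is not such a weight, it has at most two non-zero coordinates, and one has absolute value at least $2$. Using the symmetry of the diagram in type $A$, we may assume that some $\lambda_j=(x,y,\dots)$ has $x\geq2$. We work in this component, where $a_1=x-y$ and $a_2=y$ are less than $p$. Recall that $\ee_2$ commutes with $\ff_1$.
\begin{itemize}
\item If $x=y$, then $\ff_2v\neq0$ has weight $(x,y-1,1,0,\dots)$.
\item If $x>y>0$, then $\ee_2\ff_1\ff_2v=y\ff_1v\neq0$. So $\ff_1\ff_2v\neq0$, with weight $(x-1,y,1,0,\dots)$.
\item If $y=0$, then $\ff_1v\neq0$ has weight $(x-1,1,0,\dots)$. This suffices unless $x$ is the only non-zero coordinate of $\Lambda$. In that event $3\leq x<p$, so $\ee_1\ff_1^2v=2(x-1)\ff_1v\neq0$ and $\ee_2\ff_2\ff_1^2v=2\ff_1^2v\neq0$. So $\ff_2\ff_1^2v\neq0$, with weight $(x-2,1,1,0,\dots)$.
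\end{itemize}
This proves the claim.

A component with $r$ non-zero coordinates, where $1\leq r\leq4$, has at least $w_r$ conjugates under its Weyl group. Indeed, we can choose the positions of these coordinates and, outside type $A$, their signs. As $l\geq6$, we have $w_4\geq w_3$, $w_1w_2\geq w_3$ and $w_1^2\geq w_2\geq w_1$. The weight in the claim therefore has at least $w_3$ conjugates under $W$, and so $n\geq w_3\geq ml(l-1)/6$. By \eqref{outer},
\[ \frac1d\leq\frac{12}{l(l-1)}+\frac2{ml}<\frac{14}{l(l-1)}<\frac{18}{l^2}. \]

\medskip\noindent\textit{Case 2.b: $\delta=2$.}
Now $\Lambda$ is the highest weight of $N\otimes N'$ or of $\bigwedge^2N$, where $N$ and $N'$ are natural modules for simple factors of $H$, or their duals. Hence $n\leq(2l+1)^2$. It remains to show that $d\geq(l-1)/2$.

If $\Lambda=2\omega_i$ for an end node $i$, then $n\geq w_2\geq ml/2$ by \eqref{lower}, so $d\geq n/m\geq l/2$. If $S$ is a pair of end nodes, or $\Lambda=\omega_2$ outside type $A$, then (a) and (b) give $d\geq w(S)/c(S)\geq(l-1)/2$.

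Otherwise $\overline V=\bigwedge^2N$ in type $A$. This is the space of alternating matrices of size $l+1$, and the elements of $X$ have rank at most $2$. Let $r=\lfloor(l+1)/2\rfloor$. The Pfaffian of the leading $2r\times2r$ block is a form of degree $r$ with square-free monomials, and it vanishes on matrices of rank at most $2r-2$. Lemma \ref{form} gives $d\geq r$.
\end{proof}

\subsection{Exceptional Stabilizers}

\begin{theorem}\label{exceptional}
If $\overline L$ has type $E_l$, then $d>l^2/18$.
\end{theorem}

\begin{proof}
Choose $i\in S$. If Lemma \ref{minuscule} applies, then $l\leq7$ and $d\geq3>l^2/18$. Otherwise Table \ref{tab} and Lemma \ref{poincare}(iii) show that $w_i/c_i$ is at least
\[ \min\bigl(\tfrac{72}{23},\tfrac{216}{40}\bigr)>3,\qquad\min\bigl(\tfrac{126}{35},\tfrac{576}{67}\bigr)>3,\qquad\min\bigl(\tfrac{240}{59},\tfrac{2160}{124}\bigr)>4 \]
for $l=6,7,8$ respectively. Now apply Proposition \ref{key}.
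\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $l\leq3$ there is nothing to prove. For $l=4,5$, Lemma \ref{four} gives $d\geq2$, which implies both bounds. For $l\geq6$ we have $l^2/18\geq l/2-1$, because $(l-3)(l-6)\geq0$. So $d>l^2/18$ implies $d\geq\lfloor l/2\rfloor$, and both bounds follow from Theorems \ref{classical} and \ref{exceptional}.
\end{proof}

\subsection{The Two Open Cases}

\begin{proof}[Proof of Proposition \ref{open}]
For ${}^2\!D_5(q)$, the line $\F_{q_0}v$ is fixed by the stabilizer of a totally singular $4$-space in the natural module. This subgroup has index $\prod_{j=2}^5(q^j+1)$. So $|X|\leq1+(q^8-1)(q^3+1)(q^5+1)$, while $|V|=q^{32}$. Thus \eqref{pairs} holds, and $d\geq3$ as before.

For ${}^3\!D_4(q)$, let $Y=V\otimes_{\F_q}k$. As an $L$-module, $Y$ is the direct sum $Y_1\oplus Y_2\oplus Y_3$ of the three $8$-dimensional modules of $D_4$, up to a common Frobenius twist. These carry the non-zero invariant trilinear form $t$ of triality \cite[Ch.~IV]{Ch}. Put $Q(y_1+y_2+y_3)=t(y_1,y_2,y_3)$.

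The weights of the $Y_j$ have length $1$, while the sum of any two of the three highest weights has length $\sqrt3$. So $t$ vanishes when two of its arguments are highest weight vectors. By Theorem \ref{steinberg}, the components of a $U$-fixed vector lie on the highest weight lines. By invariance, $t$ vanishes whenever two of its arguments are components of one element of $X$. For $y,y'\in X$, all eight terms in the expansion of $Q(y+y')$ are of this kind. Lemma \ref{form} gives $d\geq3$.
\end{proof}

\end{document}
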